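\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cm}{\mathcal{M}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\lm}{lm}

\title{A Short Proof of the Pfaffian Structure Theorem for CFN Sunlet Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
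\keywords{sunlet network, CFN model, phylogenetic invariant, Pfaffian,
Gr\"obner basis, standard monomial}
\subjclass{92B10, 62R01, 13P10}

\begin{document}

\begin{abstract}
Cummings, Gross, Hollering, Martin, and Nometa showed that the statistically
relevant affine patch of the Cavender-Farris-Neyman (CFN) model on a sunlet
network embeds into the space of skew-symmetric matrices, where it is defined by
certain $2\times 2$ and $3\times 3$ minors. We give a short, self-contained proof
of this theorem. Cutting the cycle at its reticulation vertex writes each Fourier
coordinate as a sum of at most two alternating monomials, and the Pfaffian
formula follows by a row expansion. A single leading term argument then shows
that the minors generate the vanishing ideal and form a Gr\"obner basis. The proof
needs no computer calculation, no separate proof of primality, and no prior
knowledge of the dimension or the quadratic invariants of the model.
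\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A phylogenetic network records an evolutionary history in which lineages can
merge as well as split. A Markov model on the network gives a family of
distributions on the states at its leaves, and the polynomials vanishing on this
family are its \emph{phylogenetic invariants}. They are a basic tool for telling
networks apart \cite{gross2018distinguishing}, and invariants coming from rank
conditions have recently been used for this purpose under all equivariant models
\cite{casanellas2026equivariant}.

For group-based models on trees, the invariants were described by Sturmfels and
Sullivant \cite{sturmfels2005toric}. The simplest such model is the two-state
Cavender-Farris-Neyman (CFN) model. Cummings, Hollering, and Manon
\cite{cummings2024invariants} reduced its study on level-1 networks to the case
of \emph{sunlets}, which are cycles with a leaf attached at every vertex, and
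found the quadratic invariants of sunlets. Gross, Krone, and Martin
\cite{gross2023dimensions} computed the dimensions of the sunlet varieties.
Building on all three papers, Cummings, Gross, Hollering, Martin, and Nometa
\cite{cummings2023pfaffian} obtained the following theorem. They credit David
Speyer with suggesting the link to Pfaffians.

\begin{introtheorem}[\cite{cummings2023pfaffian}]
For $n\geq 4$, let $U_n$ be the affine patch of the CFN variety of the $n$-sunlet
on which the probability coordinates sum to $1$.
\begin{enumerate}
\item[(a)] $U_n$ is isomorphic to a closed subvariety of the space of
$n\times n$ skew-symmetric matrices $\Omega$, and its Fourier coordinates are the
principal sub-Pfaffians of $\Omega$.
\item[(b)] The vanishing ideal of this subvariety is generated by the minors
\begin{enumerate}
\item[(i)] $\det(\Omega_{\{i,j\},\{k,\ell\}})$ for $1<i<j<k<\ell\leq n$, and
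\item[(ii)] $\det(\Omega_{\{1,i,k\},\{j_1,j_2,j_3\}})$ for
$1<i<j_1<j_2<j_3<k\leq n$.
\end{enumerate}
\end{enumerate}
\end{introtheorem}

The only earlier proof we know of is the one in \cite{cummings2023pfaffian}. It
deduces (a) from the classification of quadratic invariants in
\cite{cummings2024invariants}. After checking that the minors vanish on the
model, it obtains (b) in three steps. First, Buchberger's criterion is verified
in \texttt{Macaulay2} for $n\leq 11$, and larger $n$ are reduced to these cases.
Second, the ideal of the minors is shown to be prime by an induction with
Euclidean limits. Third, its dimension is computed and compared with the formula
of \cite{gross2023dimensions}.

In this paper, we prove (a) by direct expansion and replace the three steps by
one elementary statement, Proposition~\ref{prop:independent}. We work with the map
\[
x_{ij}\mapsto s_it_j \quad (1<i<j), \qquad x_{1j}\mapsto s_1t_j+s_jt_{n+1}.
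\]
Up to the name of one variable, this map occurs in \cite{cummings2023pfaffian} as
an auxiliary device in the proof of primality. Our first observation is that it
is the CFN parameterization itself, after a change of parameters. Our second is a
way to see that it sends no nonzero combination $F$ of standard monomials to
zero: we let the leading term of each binomial $s_1t_j+s_jt_{n+1}$ \emph{depend
on $F$}. With the right choice, the monomials of $F$ that matter become
nonnesting arc diagrams, and such a diagram is determined by its endpoints.

Finding an ideal by proving that standard monomials are independent is a
classical strategy that goes back to Hodge \cite{hodge1943}. Our leading terms
differ from those of \cite{cummings2023pfaffian}. They are diagonal terms of the
minors, as in \cite{sturmfels1990}, once rows and columns are suitably ordered.
Drawn on the cycle, they are noncrossing chords. Conner, Han, and Micha{\l}ek
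\cite{conner2023cycle} use leading terms of the same shape for the Gaussian
graphical model of a cycle, where they conclude by comparing dimensions and
degrees.

Section~\ref{sec:prelim} fixes notation and recalls two elementary tools.
Section~\ref{sec:proof} contains the proof of the theorem. In
Section~\ref{sec:extras}, which that proof does not use, we recover the dimension
of $U_n$ and the Gr\"obner basis property for the particular term order of
\cite{cummings2023pfaffian}. Section~\ref{sec:discussion} compares the two proofs.

\section{Preliminaries}\label{sec:prelim}

Here we define the variety $U_n$ and collect what we need about Pfaffians and arc
diagrams. Throughout, $n\geq 4$ and $[n]=\{1,\dots,n\}$. A set is \emph{even} if
its cardinality is even.

\subsection{Sunlet Networks and the CFN Model}

The \emph{$n$-sunlet} $\cs_n$ is a cycle $v_1,\dots,v_n$ together with an edge
$e_i$ from each $v_i$ to a leaf labeled $i$. The cycle edge from $v_i$ to the
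next vertex is $e_{n+i}$. The vertex $v_1$ is the \emph{reticulation vertex}, and
$e_{n+1}$ and $e_{2n}$ are the \emph{reticulation edges}.

The CFN model on $\cs_n$ mixes the models of the two trees obtained by deleting
one reticulation edge. We use its usual description in Fourier coordinates, as in
\cite[Section~3.1]{cummings2023pfaffian}, except that we index coordinates by
sets. Each edge $e_i$ has two parameters $a^i_0,a^i_1\in\Cc$, and the mixing
weights are absorbed into the parameters of the reticulation edges. For an even
set $S\subseteq[n]$ with indicator vector $g\in(\Zz/2\Zz)^n$, put
\begin{equation}\label{eq:model}
q_S=\prod_{i=1}^n a^i_{g_i}\left(\prod_{i=1}^{n-1}a^{n+i}_{g_1+\dots+g_i}
+\prod_{i=2}^{n}a^{n+i}_{g_2+\dots+g_i}\right).
\end{equation}

\begin{definition}
The variety $\VV_{\cs_n}\subseteq\Pp^{2^{n-1}-1}$ is the Zariski closure of the
set of points \eqref{eq:model}. The \emph{statistically relevant affine patch}
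$U_n$ is its intersection with the chart $q_\emptyset\neq 0$, on which we
normalize $q_\emptyset=1$.
\end{definition}

The Fourier coordinate $q_\emptyset$ is the sum of the probability coordinates,
so this is the patch named in the introduction.

\subsection{Pfaffians}

Let $\Skew_n(\Cc)$ be the space of skew-symmetric $n\times n$ matrices. For a
matrix $A$, we write $A_{S,S'}$ for the submatrix with rows $S$ and columns $S'$,
and $A_S=A_{S,S}$. The Pfaffian of the empty matrix is $1$. The Pfaffian of a
skew-symmetric matrix $A=(a_{ij})$ of size $2k$ can be expanded along the first
row or along the last column:
\begin{equation}\label{eq:expand}
\Pf(A)=\sum_{r=2}^{2k}(-1)^{r}a_{1r}\Pf(A_{[2k]\setminus\{1,r\}})
=\sum_{r=1}^{2k-1}(-1)^{r+1}a_{r,2k}\Pf(A_{[2k]\setminus\{r,2k\}}).
\end{equation}

\subsection{Arc Diagrams}

An \emph{arc} is a pair $(i,j)$ with $1\leq i<j\leq n+1$. It \emph{starts} at its
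left endpoint $i$ and \emph{ends} at its right endpoint $j$. A \emph{diagram} is
a finite multiset of arcs. It is \emph{nonnesting} if it has no two arcs
$(i,\ell)$ and $(j,k)$ with $i<j<k<\ell$. The next lemma is the familiar sorting
argument for $2\times 2$ minors; compare \cite[Chapters~5 and~14]{sturmfels1996}.

\begin{lemma}\label{lem:sort}
A nonnesting diagram joins its $r$th smallest left endpoint to its $r$th smallest
right endpoint for every $r$, where endpoints are counted with multiplicity. It
is therefore determined by its multisets of left and of right endpoints.
\end{lemma}

\begin{proof}
List the arcs in lexicographic order, so that the left endpoints weakly increase.
If $(i,\ell)$ came before $(j,k)$ with $k<\ell$, we would have $i<j<k<\ell$. Hence
the right endpoints weakly increase as well.
\end{proof}

\section{The Caterpillar Structure of CFN Sunlet Ideals}\label{sec:main}

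Cutting $\cs_n$ open at the reticulation vertex gives a caterpillar tree in which
leaf $1$ appears twice, once as $1$ and once as $n+1$; see Figure~\ref{fig:cut}.
This picture guides both parts of the proof.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick, scale=1.1]
\draw[dashed] (0,1)--node[left]{$c_4$}(0,0)--node[below]{$c_1$}(1,0);
\draw (1,0)--node[right]{$c_2$}(1,1)--node[above]{$c_3$}(0,1);
\draw (0,0)--(-.5,-.5) node[below]{$1$};
\draw (1,0)--(1.5,-.5) node[below]{$2$};
\draw (1,1)--(1.5,1.5) node[above]{$3$};
\draw (0,1)--(-.5,1.5) node[above]{$4$};
\begin{scope}[shift={(4,1)}, xscale=1.3]
\draw[dashed] (0,0)--node[above]{$c_1$}(1,0);
\draw (1,0)--node[above]{$c_2$}(2,0)--node[above]{$c_3$}(3,0);
\draw[dashed] (3,0)--node[above]{$c_4$}(4,0);
\draw (0,0)--node[right]{$b_1$}(0,-1) node[below]{$1$};
\draw (1,0)--node[right]{$b_2$}(1,-1) node[below]{$2$};
\draw (2,0)--node[right]{$b_3$}(2,-1) node[below]{$3$};
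\draw (3,0)--node[right]{$b_4$}(3,-1) node[below]{$4$};
\draw (4,0)--node[right]{$b_1$}(4,-1) node[below]{$5$};
\end{scope}
\end{tikzpicture}
\caption{The sunlet $\cs_4$ and its caterpillar, with reticulation edges dashed.
In the proof of Lemma~\ref{lem:param}, $s_it_j$ is the product of the edge
parameters along the path from $i$ to $j$ in the caterpillar.}
\label{fig:cut}
\end{figure}

\subsection{Proof of the Main Theorem}\label{sec:proof}

Let $X_n=\Cc[x_{ij}\mid 1\leq i<j\leq n]$, and let $\Omega$ be the skew-symmetric
matrix with entries $x_{ij}$ above the diagonal. Let $\succ$ be the lexicographic
term order in which $x_{ij}\succ x_{k\ell}$ if $i>k$, or if $i=k$ and $j<\ell$. We
prove the theorem in the following form.

\begin{theorem}\label{thm:main}
Define $\pi:U_n\to\Skew_n(\Cc)$ by $x_{ij}=q_{\{i,j\}}$ for $i<j$.
\begin{enumerate}
\item[(a)] The map $\pi$ is a closed embedding. Its inverse on $\pi(U_n)$ is given
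by $q_S=\Pf(\Omega_S)$.
\item[(b)] The vanishing ideal of $\pi(U_n)$ is generated by the set $G_n$ of minors
\begin{enumerate}
\item[(i)] $\det(\Omega_{\{i,j\},\{k,\ell\}})$ for $1<i<j<k<\ell\leq n$, and
\item[(ii)] $\det(\Omega_{\{1,i,k\},\{j_1,j_2,j_3\}})$ for
$1<i<j_1<j_2<j_3<k\leq n$.
\end{enumerate}
Moreover, $G_n$ is a Gr\"obner basis with respect to $\succ$.
\end{enumerate}
\end{theorem}

We first rewrite the parameterization and deduce (a). We then check that the
minors vanish and that the standard monomials are linearly independent on
$\pi(U_n)$, which gives (b).

Write $\Cc[s,t]=\Cc[s_1,\dots,s_n,t_2,\dots,t_{n+1}]$. To an even set
$R=\{i_1<\dots<i_{2k}\}\subseteq[n+1]$ we attach the alternating monomial
\[
m_R=s_{i_1}t_{i_2}s_{i_3}t_{i_4}\cdots s_{i_{2k-1}}t_{i_{2k}},
\qquad m_\emptyset=1.
\]
If $1\in S\subseteq[n]$, we put $S^*=(S\setminus\{1\})\cup\{n+1\}$.

\begin{lemma}\label{lem:param}
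In the chart $q_\emptyset=1$, the patch $U_n$ is the closure of the set of points
\begin{equation}\label{eq:newparam}
q_S=\begin{cases} m_S & \text{if } 1\notin S,\\
m_S+m_{S^*} & \text{if } 1\in S,\end{cases}
\qquad (s,t)\in(\Cc^\times)^{2n}.
\end{equation}
\end{lemma}

\begin{proof}
The closure of the image of \eqref{eq:model} is unchanged if we require all
parameters and the sum $a^{n+1}_0+a^{2n}_0$ to be nonzero. Scaling the two
parameters of a non-reticulation edge by a common factor does not move the
projective point. The same holds for the four parameters of the two reticulation
edges. So we may assume that $a^i_0=1$ for $i\neq n+1,2n$ and that
$a^{n+1}_0+a^{2n}_0=1$. The numbers $b_i=a^i_1$ and $c_i=a^{n+i}_1$, for
$i\in[n]$, remain arbitrary in $\Cc^\times$. Put $b_{n+1}=b_1$ and
\[
s_i=\frac{b_i}{c_1\cdots c_{i-1}}\quad(1\leq i\leq n),\qquad
t_j=b_j\,c_1\cdots c_{j-1}\quad(2\leq j\leq n+1).
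\]
Every $(s,t)\in(\Cc^\times)^{2n}$ arises in this way: take $b_1=s_1$, take $b_i$ to
be a square root of $s_it_i$ for $2\leq i\leq n$, and solve the equations for
$t_2,\dots,t_{n+1}$ successively for $c_1,\dots,c_n$.

Since $s_it_j=b_i\,c_i\cdots c_{j-1}\,b_j$ for $i<j$, every even set
$R\subseteq[n+1]$ satisfies
\[
m_R=\prod_{i\in R}b_i\prod_{\substack{i\in[n]\\ |R\cap[i]|\text{ odd}}}c_i .
\]
Compare this with the two terms obtained by multiplying out \eqref{eq:model}. If
$1\notin S$, they are $a^{n+1}_0m_S$ and $a^{2n}_0m_S$, with sum $m_S$. If
$1\in S$, they are $m_S$ and $m_{S^*}$, because $g_2+\dots+g_i$ is the parity of
$|S^*\cap[i]|$.
\end{proof}

The coordinates \eqref{eq:newparam} with $|S|=2$ define a homomorphism
\[
\beta:X_n\to\Cc[s,t],\qquad
\beta(x_{ij})=\begin{cases} s_it_j & \text{if } i>1,\\
s_1t_j+s_jt_{n+1} & \text{if } i=1.\end{cases}
\]

\begin{example}
For $n=4$ we have $\Pf(\Omega)=x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}$. Its image
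under $\beta$ is
\[
(s_1t_2+s_2t_5)s_3t_4-(s_1t_3+s_3t_5)s_2t_4+(s_1t_4+s_4t_5)s_2t_3
=s_1t_2s_3t_4+s_2t_3s_4t_5,
\]
which is $q_{\{1,2,3,4\}}$. The same cancellation of neighboring terms occurs for
all $n$.
\end{example}

\begin{proposition}\label{prop:pfaffian}
For every even set $S\subseteq[n]$, the polynomial $q_S$ in \eqref{eq:newparam}
equals $\beta(\Pf(\Omega_S))$.
\end{proposition}

The proof rests on a known Pfaffian evaluation (see \cite{ishikawa1995}), which
is also the one-dimensional case of the formula for boundary correlations of
planar Ising models \cite{groeneveld1978}. We include its proof.

\begin{lemma}\label{lem:tree}
Let $T$ be the skew-symmetric matrix of size $n+1$ with entries $s_it_j$ for
$i<j$. Then $\Pf(T_R)=m_R$ for every even set $R\subseteq[n+1]$.
\end{lemma}

\begin{proof}
This is clear for $R=\emptyset$. For $R=\{i_1<\dots<i_{2k}\}$, induction and
\eqref{eq:expand} give
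\[
\Pf(T_R)=\sum_{r=2}^{2k}(-1)^r s_{i_1}t_{i_r}\,m_{R\setminus\{i_1,i_r\}}.
\]
Let $2\leq h\leq k$. If we delete $i_1$ and one of $i_{2h-1},i_{2h}$ from $R$, the
other lands in the even position $2h-2$. So the terms $r=2h-1$ and $r=2h$ both
contain $t_{i_{2h-1}}t_{i_{2h}}$ and agree in their other factors, and they cancel.
The remaining term $r=2$ is $m_R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pfaffian}]
If $1\notin S$, then $\beta(\Omega_S)=T_S$ and Lemma~\ref{lem:tree} applies. If
$S=\{1=i_1<\dots<i_{2k}\}$, expansion along the first row gives
\[
\beta(\Pf(\Omega_S))=\sum_{r=2}^{2k}(-1)^r s_1t_{i_r}\Pf(T_{S\setminus\{1,i_r\}})
+\sum_{r=2}^{2k}(-1)^r s_{i_r}t_{n+1}\Pf(T_{S\setminus\{1,i_r\}}).
\]
The first sum expands $\Pf(T_S)$ along its first row. The second expands
$\Pf(T_{S^*})$ along its last column, since $i_r$ has position $r-1$ in $S^*$. The
total is $m_S+m_{S^*}$.
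\end{proof}

We turn to the kernel of $\beta$. The next proof is the rank argument of
\cite{cummings2023pfaffian}, written in the parameters $s$ and $t$.

\begin{lemma}\label{lem:vanish}
The set $G_n$ is contained in $\ker\beta$.
\end{lemma}

\begin{proof}
After applying $\beta$, both rows of the matrix in (i) are multiples of
$(t_k,t_\ell)$. For (ii), put $\sigma=(s_{j_1},s_{j_2},s_{j_3})$ and
$\tau=(t_{j_1},t_{j_2},t_{j_3})$. The three rows become $s_1\tau+t_{n+1}\sigma$,
$s_i\tau$, and $-t_k\sigma$, which lie in the span of two vectors.
\end{proof}

The largest variable in the minor (i) is $x_{jk}$. The largest variable in the
minor (ii) is $x_{j_3k}$, and the largest in its cofactor is $x_{ij_1}$. Hence the
leading monomials of $G_n$ with respect to $\succ$ are
\begin{align}
x_{i\ell}\,x_{jk} &\qquad (1<i<j<k<\ell\leq n), \label{eq:lead2}\\
x_{ij_1}\,x_{1j_2}\,x_{j_3k} &\qquad (1<i<j_1<j_2<j_3<k\leq n). \label{eq:lead3}
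\end{align}
A monomial of $X_n$ is \emph{standard} if none of these divides it. The following
proposition is the main step of the proof.

\begin{proposition}\label{prop:independent}
If $F\neq 0$ is a linear combination of standard monomials, then $\beta(F)\neq 0$.
\end{proposition}

\begin{proof}
Let $p\geq 2$ be the least integer such that no variable $x_{ij}$ with $i>p$
occurs in $F$. Among the monomials of $F$, let $\cm$ consist of those of greatest
total degree in the variables $x_{pk}$, $k>p$. By the minimality of $p$,
\begin{equation}\label{eq:factor}
\text{if $p>2$, then every $M\in\cm$ is divisible by some $x_{pk}$.}
\end{equation}

Give $s_p,\dots,s_n$ weight $1$, give $t_{n+1}$ weight $-1$, and give the other
variables weight $0$. Compare monomials of $\Cc[s,t]$ by weight, and break ties by
a lexicographic order in which $t_{n+1}$ is the largest variable. This total order
respects multiplication, so leading monomials satisfy $\lm(fg)=\lm(f)\lm(g)$. For
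each variable $x$ that can occur in $F$, we have $\lm\beta(x)=s_ut_v$ for an arc
$(u,v)$:
\[
\begin{array}{l|c|c|c}
\text{variable } x & \lm\beta(x) & \text{arc} & \text{weight}\\ \hline
x_{ij},\ 1<i\leq p & s_it_j & (i,j) & 1 \text{ if } i=p,\ \ 0 \text{ if } i<p\\
x_{1j},\ j<p & s_1t_j & (1,j) & 0\\
x_{1j},\ j\geq p & s_jt_{n+1} & (j,n+1) & 0
\end{array}
\]
Replacing each factor of a monomial $M$ of $F$ by its arc gives a diagram $D(M)$.
Distinct variables have distinct arcs, so $D(M)$ determines $M$. The monomial
$\lm\beta(M)$ records the left and right endpoints of $D(M)$, and its weight is
greatest exactly when $M\in\cm$.

We claim that $D(M)$ is nonnesting for $M\in\cm$. Suppose that it has a nested
pair. The inner arc neither starts at $1$ nor ends at $n+1$, so it comes from a
factor $x_{ij_1}$ with $1<i\leq p$. The outer arc starts before $i$, hence before
$p$, so it does not come from the third row of the table. It does not come from
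the first row, because no monomial \eqref{eq:lead2} divides $M$. So it is an arc
$(1,j_2)$ with $1<i<j_1<j_2<p$. By \eqref{eq:factor}, $M$ is then divisible by
some $x_{ij_1}x_{1j_2}x_{pk}$. This monomial has the form \eqref{eq:lead3}, a
contradiction.

By Lemma~\ref{lem:sort}, the monomials $\lm\beta(M)$ for $M\in\cm$ are distinct.
The other monomials of $F$ give smaller weight. Thus the largest $\lm\beta(M)$
comes from just one monomial $M$ of $F$, and it cannot cancel in $\beta(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the map $P:A\mapsto(\Pf(A_S))_S$ from $\Skew_n(\Cc)$ to the chart
$q_\emptyset=1$. Its coordinates with $|S|=2$ are the entries of $A$ above the
diagonal, so its image is the graph of a polynomial map. Hence $P$ is an
isomorphism onto a closed subvariety, and its inverse is the projection
$x_{ij}=q_{\{i,j\}}$. Let $Z\subseteq\Skew_n(\Cc)$ be the closure of the set of
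values of the matrix $\beta(\Omega)$ on $(\Cc^\times)^{2n}$. By
Lemma~\ref{lem:param} and Proposition~\ref{prop:pfaffian}, $U_n=P(Z)$. This proves
(a) and shows that $\pi(U_n)=Z$, whose vanishing ideal is $\ker\beta$.

By Lemma~\ref{lem:vanish}, $G_n\subseteq\ker\beta$. The remainder of any
$f\in\ker\beta$ on division by $G_n$ is therefore a combination of standard
monomials that lies in $\ker\beta$. It is zero by
Proposition~\ref{prop:independent}. So $G_n$ generates $\ker\beta$ and is a
Gr\"obner basis, which proves (b).
\end{proof}

\begin{example}
The case $n=6$ shows why $p$ is allowed to vary. Both monomials of
$F=x_{13}x_{24}-x_{14}x_{23}$ are standard. Here $p=2$, and the diagrams
$\{(2,4),(3,7)\}$ and $\{(2,3),(4,7)\}$ have different endpoints. With $p=5$ they
would be $\{(1,3),(2,4)\}$ and $\{(1,4),(2,3)\}$, and the leading terms would
cancel. This does happen for $x_{56}F$, but its monomial $x_{23}x_{14}x_{56}$ is
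not standard: it is the leading monomial of the one cubic in $G_6$.
\end{example}

\subsection{Dimension and a Second Term Order}\label{sec:extras}

Two ingredients of the original proof now follow with little effort. The first is
the dimension formula of \cite{gross2023dimensions}. For the lower bound we
exhibit an independent set of variables, as is done in
\cite{cummings2023pfaffian}.

\begin{corollary}
If $n\geq 5$, then $\dim U_n=2n-1$.
\end{corollary}

\begin{proof}
The parameterization \eqref{eq:newparam} has $2n$ parameters and is invariant
under $(s,t)\mapsto(\lambda s,\lambda^{-1}t)$, so $\dim U_n\leq 2n-1$. Now take
$x_{12},x_{13},x_{1,n-1},x_{1n}$ together with the $2n-5$ variables $x_{ij}$ with
$1<i<j\leq i+2$. Every monomial in these variables is standard, since
$\ell\geq i+3$ in \eqref{eq:lead2} and $4\leq j_2\leq n-2$ in \eqref{eq:lead3}. By
Proposition~\ref{prop:independent}, they are algebraically independent modulo
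$\ker\beta$.
\end{proof}

The second is the Gr\"obner basis property that \cite{cummings2023pfaffian}
establishes with a computer. The lexicographic order $>$ used there is obtained
from $\succ$ by moving $x_{12}>\dots>x_{1n}$ ahead of all other variables. The
leading monomials of $G_n$ are then \eqref{eq:lead2} and
\begin{equation}\label{eq:lead3alt}
x_{1j_1}\,x_{ij_2}\,x_{j_3k}\qquad(1<i<j_1<j_2<j_3<k\leq n).
\end{equation}

\begin{proposition}
The set $G_n$ is also a Gr\"obner basis of $\ker\beta$ with respect to $>$.
\end{proposition}

\begin{proof}
Let $F\neq0$ be a combination of monomials divisible by none of \eqref{eq:lead2}
and \eqref{eq:lead3alt}. We must show that $\beta(F)\neq0$. Define $p$, $\cm$, and
$D(M)$ as in the proof of Proposition~\ref{prop:independent}. As in that proof, it
suffices to show that $M,M'\in\cm$ are equal whenever $D(M)$ and $D(M')$ have the
same left endpoints and the same right endpoints.

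The two diagrams have equally many arcs ending at $n+1$. These arcs start at or
after $p$, and all others start at or before $p$. So they use the largest left
endpoints and are the same in both diagrams. Delete them. In each diagram, the
remaining arcs that do not start at $1$ are nonnesting by \eqref{eq:lead2}. By
Lemma~\ref{lem:sort} we can list them as $(u_r,v_r)$ for $M$ and $(u_r,v'_r)$ for
$M'$, where $u$, $v$, $v'$ are weakly increasing sequences of equal length. If
$v=v'$, then the arcs starting at $1$ also agree, and $M=M'$.

Otherwise let $r$ be the first index with $v_r\neq v'_r$, say $v_r<v'_r$. The value
$v_r$ occurs more often in $v$ than in $v'$. So $(1,v_r)$ is an arc of $D(M')$, and
$v_r<p$. All arcs starting at $1$ end before $p$, so $v$ and $v'$ have equally many
entries that are at least $p$. Hence $v'_r<p$ too. Now $1<u_r<v_r<v'_r<p$, and by
\eqref{eq:factor} some $x_{1v_r}x_{u_rv'_r}x_{pk}$ divides $M'$. This monomial has
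the form \eqref{eq:lead3alt}, a contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}

Starting from the definition \eqref{eq:model} of the model, the proof of
Theorem~\ref{thm:main} quotes only the expansion \eqref{eq:expand} and the
division algorithm. The saving comes from working with $\ker\beta$ directly. In
\cite{cummings2023pfaffian}, the ideal $\langle G_n\rangle$ is studied on its own,
and its Gr\"obner basis, primality, and dimension must all be established before
it can be identified with the ideal of the model. Here the identification comes
first, and those three facts come with it.

This also avoids a delicate point. The limiting argument for primality in the
arXiv version of \cite{cummings2023pfaffian} divides by matrix entries that may
tend to zero, and it needs a supplement in that case. For instance, if the only
nonzero entry of a matrix above the diagonal is in position $(3,n)$, then the
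minors vanish on it, but the approximating matrices constructed there all have $0$
in that position. The conclusion is nevertheless correct, since
$\langle G_n\rangle=\ker\beta$.

Like the original theorem, our result concerns the chart $q_\emptyset\neq0$. It
does not address the conjecture of \cite{cummings2024invariants} that the
homogeneous ideal of $\VV_{\cs_n}$ is generated by quadrics.

\end{document}
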